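# One spatially uniform command can specify any Cephalopod skin display in a Turing model

Claude

*Autonomous unpublished manuscript*

## Abstract

A cephalopod can cover itself with stripes, spots, mottle or moving bands by coordinating many thousands of chromatophores. Iskarous, Mather and Alupay (2022) simulated these classes of display with a Turing system in which the brain adjusts three coefficients, and proposed three as the necessary number. How many are needed if a command may vary while the display is forming? We prove that, for the same equations, the answer is one. Switching a single coefficient between two values, identically over the whole skin and without feedback, turns unknown random noise into any prescribed gray-scale picture or sequence of pictures. The error and the probability of failure can be made arbitrarily small, and the outcome is determined up to a symmetry of the skin. The skin may be the periodic square of the earlier simulations or any closed curved surface. We also find the exact minimum time for forming a picture from weak noise, which depends on its amplitude and not on its complexity. At low amplitude, any movie can be played, apart from brief gaps. The price is a strong and precisely timed command, and we prove that no fixed bound on its strength will do.

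**Introduction**: An octopus or cuttlefish can exchange one body pattern for another in a fraction of a second, by contracting the muscles around its chromatophores (Messenger, 2001). How many separate quantities must the brain adjust in order to do this? Under the Horizontal Control Hypothesis, local interactions organize much of the pattern, so the number could be small. Iskarous et al. (2022) made the hypothesis concrete using the reaction-diffusion equations of Barrio et al. (1999), known as BVAM. By setting three coefficients, they simulated about a dozen classes of display, and they obtained a traveling wave by planting a strip in the initial state. They offered three as a lower bound for the control system, and asked whether a curved skin would raise it. Since then, Woo et al. (2023) have found that cuttlefish camouflage occupies a high-dimensional space. It might seem to follow that many more than three controls are required.

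Work on other media points the same way. A uniform parameter can select among a few types of pattern, whether it is held constant (Gowda et al., 2014), forced periodically (Petrov et al., 1997), or driven by global feedback (Kobayashi and Kori, 2009). Prescribed shapes have generally been obtained with inputs that vary across the medium (Löber et al., 2014; Ouchdiri et al., 2025). The closest nonlinear theorem we know is that of Duca et al. (2024). They steer a heat equation approximately between known states of the same sign, using, in two dimensions, at least five signals whose spatial profiles include sinusoids. Boulard (2026) needs only one uniform signal, but for the linear heat equation on a generically shaped domain, where the boundary supplies the spatial structure. A uniform command on a closed skin has neither source of structure.

Our first goal is to prove that one of the three BVAM controls is nevertheless enough, on flat and curved skins alike. It specifies individual pictures, and it does so without knowledge of the initial state. The second goal is to extend this to dynamic displays. The third is to establish the limits of such control, including its exact speed.

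The method draws on several earlier ideas. Building operations from limits of short, strong pulses comes from geometric control (Agrachev and Sarychev, 2005; Duca et al., 2024). Addressing many systems with one waveform is ensemble control (Li and Khaneja, 2006). Computing with registers that already hold other data goes back to Ben-Or and Cleve (1992). We also use a version of the fact that the spectrum and the triple products of eigenfunctions determine a manifold (Schaefer, 2024; Schildkraut and Speciel, 2026).

**Behavioral Patterns**: We take the skin Ω to be a smooth, compact, connected Riemannian surface without boundary. A *symmetry* g is an isometry of Ω. The symmetries of the periodic square are generated by translations and the symmetries of the square, while an irregular body has only the identity. Distances between fields are measured in the maximum norm ‖·‖.

Darkness is an increasing function of an activation field A. A *picture* is a continuous function P ≥ 0 on Ω, and its *amplitude* is R = max P. We require CR < a, where C and a are coefficients of Equation 1 below. This only fixes the gray scale, and it allows every R ≤ 1 for the patterned displays of Iskarous et al. (2022). Stripes, light and dark spots, reticulate, blotch, mottle and uniform displays are all pictures, and so is any composite, such as two eyespots on a mottled ground. A *movie* is a continuous function P(x,t) with values between 0 and 1. Flashing, flickering, passing clouds and steadily held displays are all movies.

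**Substrate-Depletion Mechanism**: The BVAM equations for the activator A and its substrate S are

$$
\begin{aligned}
\partial_t A&=n\,(A+aS-CAS-AS^2)+D\,\Delta A,\\
\partial_t S&=n\,(HA+b(t)S+CAS+AS^2)+\Delta S.
\end{aligned}\tag{1}
$$

Iskarous et al. (2022) interpret A as Ca²⁺ and S as IP₃, and they adjust b, C and D. We fix every coefficient but b, assuming only that

$$n>0,\qquad a>0,\qquad H<0,\qquad C\neq0,\qquad D>0,\qquad D\neq1.$$

Their setting for light spots (n = .4, a = 1.112, H = −1, C = .5, D = .45) is one example. Either substance may diffuse faster, by any margin. This matters because IP₃ has been reported to spread far more slowly in intact cells than was once thought (Dickinson et al., 2016).

A *command* is a bounded, piecewise continuous function b(t). The initial state is a random pair of continuous fields, and we assume that every finite set of Laplace eigenfunction coefficients of S(0) has a joint probability density. Any previous state plus independent, nondegenerate Gaussian noise of any size qualifies. A command may depend on the distribution of the initial state, but not on the state actually drawn.

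**Results**: Define

$$
T(R)=\int_0^R\frac{4y\,dy}{n\,[4y^2+(a-Cy)^2]}
=\frac{2}{n(4+C^2)}\left[\ln\frac{4R^2+(a-CR)^2}{a^2}+C\arctan\frac{2R}{a-CR}\right].\tag{2}
$$

**Theorem 1 (pictures).** *Let $P_1,\dots,P_k$ be pictures with amplitudes $R_1,\dots,R_k$, and let ε > 0. There are a command taking only two values, and times $0=t_0<t_1<\dots<t_k$ with $t_i-t_{i-1}<T(R_i)+\varepsilon$, for which the following holds with probability at least 1 − ε. The solution exists up to time $t_k$, and there is a single symmetry g such that*

$$\|A(t_i)-P_i\circ g\|<\varepsilon\qquad\text{for } i=1,\dots,k.$$

With no adjustable coefficient there is no way to choose a display, so the minimum number is exactly one. Curvature does not raise it. On a skin without symmetry, even the position of the picture is determined.

**Theorem 2 (movies).** *Let P be a movie of finite duration, and let ε > 0. For every sufficiently small amplitude ρ > 0 there are a two-valued command, and a set of gaps of total duration less than ε, for which the following holds with probability at least 1 − ε. For a single symmetry g, and at all times outside the gaps,*

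$$\|A(t)/\rho-P(\cdot,t)\circ g\|<\varepsilon.$$

A passing cloud of any shape and speed can therefore start from noise, with no planted strip. The next theorem shows that several features of Theorem 1 cannot be improved.

**Theorem 3 (limits).**

1. *If max A(0) ≤ r, where 0 < r < R, then max A cannot reach R before time T(R) − T(r). This holds even if b may vary across the skin.*
2. *If the initial distribution is invariant under a symmetry g, every command approximates P and P∘g with equal probability.*
3. *If C = 0 and the initial distribution is invariant under a change of sign, no command produces a picture of amplitude R > 0, within R/2 and up to symmetry, with probability above 1/2.*
4. *Fix an initial state, a bound B, and times 0 < τ < τ′. The fields A(t), τ ≤ t ≤ τ′, produced by commands with |b| ≤ B have uniformly bounded ∫|∇A|². They therefore cannot approximate ever finer stripes of fixed amplitude.*

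Since T(r) → 0 as r → 0, Theorems 1 and 3 identify T(R) as the exact infimum of the time needed to form a picture from weak noise. Setting b separately at every chromatophore would be no faster. For the light-spot coefficients above, Equation 2 gives T(1) ≈ 2.24. By comparison, one oscillation at the Hopf threshold b = −1 takes $2\pi/(n\sqrt{a-1})\approx47$.

The proofs are in Appendices A–D. They use brief pulses of b to make one term of Equation 1 dominate at a time, which yields the operations in Table 1.

**Table 1**: Operations available to a uniform command.

| Operation | Source in Equation 1 | Lemma |
|---|---|---|
| Rescale S | bS | 1 |
| Attenuate or erase A | AS² | 1 |
| Select spatial frequencies | Linear coupling, with D ≠ 1 | 2 |
| Multiply frequency bands | CAS and AS² | 3 |

Frequency selection is possible because a signal that spends part of its time in S and the rest in A is blurred by an amount that depends on when it was handed over. Weighted sums of such blurs approximate any isotropic filter. Filtering leaves the phases random, but products of different frequency bands supply a basis in which any pattern can be written. This basis is itself random, and unknown to the brain. The command therefore makes the skin measure its own basis, through spatial averages, and compute the coefficients that the target requires. Finally, A is raised uniformly at nearly its greatest possible speed, and the term AS² cuts the stored pattern into it.

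**Bimodal Population Codes**: Iskarous et al. (2022) describe a display by its distribution of activations, with C setting the relative heights of two modes. Theorem 1 gives control of the whole distribution at one fixed C. Any distribution on [0,R] can be approximated by finitely many levels. Divide the skin into regions with the corresponding areas, and approximate this step function in the mean by a picture. Symmetries preserve area, so the resulting histogram does not depend on g. In particular, a two-level display with dark fraction p has skewness $(1-2p)/\sqrt{p(1-p)}$, which takes every real value. Both polarities of spots, and codes with any number of modes, are thus available through b alone.

**Discussion and Conclusion**: We have reduced the number of controlled coefficients from three to one, and enlarged the repertoire from a list of simulated classes to all pictures. The reduction comes from letting the command vary in time, so that the information in a display is carried by the switching times. We have not determined the minimum for commands held constant, which is the setting of the earlier simulations.

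The theorems concern what the equations permit, and we do not claim that an animal uses these commands. They take large values of both signs, and positive b requires a substrate that amplifies itself. We give no bound on the number of switches, and no estimate of the tolerance to ongoing noise, which may be very small. Full-amplitude pictures are guaranteed at specified moments, and sustained displays only at low amplitude.

The biological consequence concerns inference from behavior. The dimension of a repertoire, even one as large as that found by Woo et al. (2023), does not by itself show that more than one control channel is present. Within this model, a higher lower bound must rest on further constraints, such as the strength and timing precision of the descending signal. These are quantities that physiology can measure.

## Appendix A: Elementary Operations

We use standard facts about parabolic equations (Henry, 1981). The heat semigroup $e^{t\Delta}$ is a strongly continuous contraction on C(Ω), and maps L² boundedly into C(Ω) for t > 0. Solutions of Equation 1 exist locally and depend continuously on their data. For constant b they are analytic in t > 0.

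Let $0=\mu_0<\mu_1<\cdots$ be the distinct eigenvalues of −Δ. We call the eigenspace $E_j$ *band j*, and write $\Pi_j$ for the projection on it and $f_j=\Pi_jf$. The spaces $V_m=E_0+\dots+E_m$ are finite-dimensional, and their union is dense in C(Ω). The mean of f is $\langle f\rangle=f_0$. A *filter* is a finite real combination of the $\Pi_j$.

A continuous map Γ on a set of states is a *gate of cost τ* if, for every compact subset and every ε > 0, one command of duration less than τ + ε takes each state u of that subset to within ε of Γ(u). A gate of cost zero is *free*.

Gates can be composed, and their costs add. To see this, choose the second command first. It works on a neighborhood of the compact set where it is needed, and the first command is then chosen to land in that neighborhood. Limits of gates, uniform on compact sets, are gates with the limiting cost. A map written f ↦ f′ stands for (0,f) ↦ (0,f′).

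**Lemma 1.** *For λ > 0 and c ≥ 0, the following gates are free:*

$$K_\lambda(A,S)=(A,\lambda S),\quad L_c(A,S)=(A,S-cA),\quad N_c(A,S)=(Ae^{-cS^2},S),\quad X(A,S)=(0,S).$$

*Proof.* Rescale a time interval of length τ → 0 to unit length. Suppose the rescaled reaction polynomials converge to a vector field whose flow exists on this interval. The rescaled heat semigroups tend to the identity uniformly on compact sets. Duhamel's formula and Gronwall's inequality then show that the solutions converge to that flow, applied at each point, uniformly on compact sets of initial states. Taking b = (ln λ)/(nτ) gives $K_\lambda$.

Now write S = λ(t)s, where λ′ = nbλ. Equation 1 becomes

$$
\begin{aligned}
\partial_tA&=n(A+a\lambda s-C\lambda As-\lambda^2As^2)+D\Delta A,\\
\partial_ts&=n(HA/\lambda+CAs+\lambda As^2)+\Delta s.
\end{aligned}\tag{3}
$$

Applying $K_\lambda$, waiting a time τ with b = 0, and applying $K_{1/\lambda}$ gives the flow of Equation 3 with constant λ. With τ = cλ/(n|H|) and λ → 0, the limit is $L_c$. With τ = c/(nλ²) and λ → ∞, it is $N_c$.

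For X, suppose ‖A‖ ≤ r. Given δ > 0, choose c with $re^{-c\delta^4/4}\le\delta$, and apply $N_c$, $L_\delta$, $N_c$ in turn. After the first step, |A| > δ only at points where |S| < δ²/2. At those points the second step makes |S| > δ²/2, so the third makes |A| ≤ δ. Meanwhile S has changed by at most δr. Let δ → 0. ∎

**Lemma 2.** *For every filter φ, the gate f ↦ φf is free.*

*Proof.* First consider Equation 1 linearized at zero. The gates $K_\lambda$ and $L_c$ are free as before. Taking τ = c/(naλ) and λ → ∞ now also gives $U_c(A,S)=(A+cS,S)$ for c > 0.

The matrix $U_cL_{1/c}$ has trace 1 and determinant 1, so its sixth power is the identity. The inverses of both shears are therefore products of free gates. The shears and the $K_\lambda$ generate all matrices of positive determinant, and singular matrices follow as limits.

Let $J_0$ be the reaction matrix at b = 0. Alternate waits of length h with the gate $e^{-hJ_0}$, and let h → 0. By the Trotter product formula, pure diffusion for a time τ is a gate of cost τ.

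Start from (0,f) and diffuse for a time τ, applying $U_{c_i}$ at times $\tau_i\in[0,\tau]$. Then apply the matrix (A,S) ↦ (0,A). The result is

$$f\mapsto\sum_ic_i\,e^{s_i\Delta}f,\qquad s_i=\tau_i+D(\tau-\tau_i).$$

Since D ≠ 1, the $s_i$ range over the nontrivial interval between Dτ and τ. Put $s_0=\tau\min(D,1)/2$. The sequences $(e^{-(s-s_0)\mu_j})_j$, for s in this interval, span a dense subspace of the sequences tending to zero. Otherwise a nonzero summable sequence $(\nu_j)$ would satisfy $\sum_j\nu_je^{-y\mu_j}=0$ on an interval of y, and hence for all y > 0 by analyticity. Letting y → ∞ would give $\nu_0=0$, then $\nu_1=0$, and so on.

Thus $\sum_ic_ie^{(s_i-s_0)\Delta}$ can approximate the filter $e^{-s_0\Delta}\varphi$ in operator norm on L². Multiplying by $e^{s_0\Delta}$ approximates φ in operator norm on C(Ω). Since τ was arbitrary, φ is free for the linearized system.

For the nonlinear system, fix one of the commands just obtained, with linear solution operator Λ. It takes (0,δf) to δΛ(0,f) + O(δ²). Precede it by $K_\delta$, follow it by $K_{1/\delta}$ and X, and let δ → 0. ∎

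**Lemma 3.** *Let r ≤ m, let c be real, and let ψ be a filter with $\psi\Pi_r=0$. On $V_m$, the gates*

$$f\mapsto f+c\,\Pi_r\big[(\psi f)^2\big],\qquad f\mapsto f+c\,\Pi_r\big[(\psi f)^3\big]$$

*are free. So are the gates that add $c\,\Pi_r(f_pf_q)$ or $c\,\Pi_r(f_pf_qf_s)$, for p, q, s different from r.*

*Proof.* Wait a time τ with b = 0, starting from (0,u) with u in a bounded subset of $V_m$. The linearized solution has S-component $\chi_\tau u$, where the filter $\chi_\tau$ tends to the identity on $V_m$ as τ → 0. In the nonlinear solution, A(t) = natu + o(t) and S(t) = u + o(1), uniformly in u. Duhamel's formula around the linearized flow gives

$$S(\tau)=\chi_\tau u+\eta\,(Cu^2+u^3)+o(\eta),\qquad\eta=n^2a\tau^2/2.$$

For c ≠ 0 and small γ ≠ 0, the filter $\Theta=\psi+\gamma(1-\Pi_r)+(\eta/c)\Pi_r$ is invertible on $V_m$, and $\eta\Theta^{-1}\to c\,\Pi_r$ as τ → 0. Apply Θ, wait for τ, apply X, project on $V_m$, and apply $\Theta^{-1}\chi_\tau^{-1}$. Letting τ → 0 and then γ → 0 yields the free gate

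$$f\mapsto f+c\,\Pi_r\big[C(\psi f)^2+(\psi f)^3\big].$$

This gate leaves ψf unchanged. Composing it with the gate for (−ψ, c) isolates the square, because C ≠ 0. Composing it with the gate for (−ψ, −c) isolates the cube. Products follow by polarization. ∎

## Appendix B: From Noise to a Prescribed Field

**Lemma 4.** *For every M ≥ 1 there are finitely many fields $v_\alpha(f)=\Pi_r(f_pf_q)$, with 1 ≤ r ≤ M < p, q, that provide a basis of each of $E_1,\dots,E_M$ whenever a certain nonzero homogeneous polynomial in the $f_p,f_q$ does not vanish.*

We call these bands p, q the *sources*, and such an f *generic*. By our assumption on the noise, S(0) is generic with probability one.

*Proof.* Fix r. Suppose that some pairs (p,q), with indices at most m′ (where m′ ≥ M), give independent vectors for some f, but do not span $E_r$. Take a nonzero $e\in E_r$ orthogonal to these vectors.

If ⟨euv⟩ vanished for all eigenfunctions u, v beyond band m′, multiplication by e would have finite rank. That is impossible, since e is nonzero on an open set. So ⟨euv⟩ ≠ 0 for some $u\in E_p$ and $v\in E_q$ with p, q > m′. If p = q, polarization lets us take u = v. Setting $f_p=u$ and $f_q=v$ adds an independent vector and leaves the earlier ones unchanged.

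By induction we obtain a family whose determinant is a nonzero polynomial. Multiply these determinants over r. ∎

**Lemma 5.** *Let $F\in V_m$ and ε > 0. The following holds for all large M. If a linear map Ψ of $V_M$ fixes the constants, preserves each band, and preserves all the means ⟨uv⟩ and ⟨uvw⟩, then ‖ΨF − F∘g‖ < ε for some symmetry g.*

*Proof.* Suppose there are counterexamples with M → ∞. They are orthogonal on each band, so a diagonal subsequence converges on every band to an orthogonal map Ψ of L². This map commutes with Δ, so it preserves all Sobolev norms and is a bijection of the smooth functions. By continuity it preserves their triple products. Hence

$$\langle\Psi(uv)\,\Psi w\rangle=\langle uvw\rangle=\langle\Psi u\,\Psi v\,\Psi w\rangle$$

for all smooth w, so that Ψ(uv) = Ψu Ψv.

An algebra automorphism of the smooth functions on a compact manifold has the form u ↦ u∘g for a diffeomorphism g. The identity 2|∇u|² = Δ(u²) − 2uΔu gives |∇(u∘g)|² = |∇u|²∘g, so g is an isometry. The images of F under the counterexamples converge to F∘g, which is a contradiction. ∎

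**Lemma 6.** *Let $F\in V_m$ and ε > 0. On a compact set of initial states of probability above 1 − ε, there is a free gate each of whose values lies within ε of (0, F∘g) for some symmetry g.*

*Proof.* Choose M ≥ m by Lemma 5 with tolerance ε/2, and apply Lemma 4 to bands 1 through M + 1. Apply X, and filter out everything but the sources, which then stay unchanged until the last step. Let I(f) be the finite list of all $\langle v_\alpha v_\beta\rangle$ and $\langle v_\alpha v_\beta v_\gamma\rangle$. Choose one basis vector $v_*=\Pi_{M+1}(f_pf_q)$, and put $z=\langle v_*^2\rangle$, which is an entry of I.

*Step 1: suitable coefficients are functions of I.* Choose a compact set 𝒦 of initial states, of probability above 1 − ε/2, on which f = S(0) is generic. For each f° arising in 𝒦, expand

$$F=\langle F\rangle+\sum_\alpha c_\alpha(f^\circ)\,v_\alpha(f^\circ)$$

over bands 1 through m. If I(f) = I(f°), the linear map that fixes the constants and sends $v_\alpha(f^\circ)$ to $v_\alpha(f)$ satisfies the hypotheses of Lemma 5. Therefore

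$$\min_g\Big\|\langle F\rangle+\sum_\alpha c_\alpha(f^\circ)\,v_\alpha(f)-F\circ g\Big\|<\varepsilon/2.\tag{4}$$

The states in 𝒦 that violate (4) form a compact set whose image under I omits I(f°). So (4) holds on 𝒦 whenever I(f) lies in some open ball around I(f°).

Finitely many such balls cover I(𝒦). Replace them by disjoint Borel subsets, and then by disjoint compact subsets, losing probability less than ε/2. Shrink 𝒦 accordingly. We now have coefficients $c_\alpha(I)$ that satisfy (4). They are constant on each compact piece, and hence continuous on I(𝒦).

*Step 2: the skin can compute these functions.* Let x be the current content of band 0, and w that of bands 1 through M + 1. By Lemma 3, we can add any multiple of $v_\alpha$ or $xv_\alpha$ to w, and any multiple of ⟨w²⟩ or ⟨w³⟩ to x. By Lemma 2, we can erase any band. Whatever w contains,

$$
\begin{aligned}
\sum_{e_1,e_2=\pm1}e_1e_2\,\big\langle(w+e_1v_\alpha+e_2v_\beta)^2\big\rangle&=8\,\langle v_\alpha v_\beta\rangle,\\
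\sum_{e_1,e_2,e_3=\pm1}e_1e_2e_3\,\big\langle(w+e_1v_\alpha+e_2v_\beta+e_3v_\gamma)^3\big\rangle&=48\,\langle v_\alpha v_\beta v_\gamma\rangle.
\end{aligned}
$$

For each term we add the indicated vectors to w, add the signed mean to x, and subtract the vectors again. This gives x ↦ x + ℓ(I) for any linear form ℓ, with w restored.

Next place $xv_*$ in the empty band M + 1, and erase band 0. Write into band 0 either $\langle f_{M+1}^2\rangle=zx^2$ or $\langle f_{M+1}f_pf_q\rangle=zx$, and erase band M + 1. This gives x ↦ zx² and x ↦ zx.

Starting from x = 0, we can therefore produce $z^j\ell(I)^d$ for every power of two d and every j ≥ d − 1. We can add any multiple of this number times $v_\alpha$ to w, erase x, and repeat. Every function in the span of the $z^j\ell(I)^d$ is thus available as a coefficient of $v_\alpha$.

This span is dense in the continuous functions on I(𝒦). Indeed, the powers $\ell^d$ span the homogeneous polynomials of degree d, and z is an entry of I. The span therefore contains $z^{2d-1}\pi(z)\,Q(I/z)$ for every polynomial π and every polynomial Q of degree at most d. Since z is bounded away from zero on 𝒦, the factor $z^{2d-1}\pi(z)$ can approximate any power of z. So the closure contains all polynomials in I, and Weierstrass's theorem applies.

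We use this to approximate $\sum_\alpha c_\alpha(I)v_\alpha$ in w. The operations x ↦ x + cz and x ↦ zx then build a polynomial in z, without constant term, that approximates ⟨F⟩ on 𝒦. Keep the total error below ε/2, and erase the sources. ∎

## Appendix C: Pictures and Movies

**Lemma 7.** *Let P be a picture of amplitude R, and let ε > 0. There is R′ > R for which the open set $\mathcal O=\{F\in C(\Omega):\|R'e^{-F^2}-P\|<\varepsilon\}$ is nonempty and has the following property. For every $F\in\mathcal O\cap V_m$ and every neighborhood of $(R'e^{-F^2},F)$, some command of duration less than T(R) + ε takes some state (0,f), with $f\in V_m$, into that neighborhood.*

*Proof.* For small κ > 0 put

$$\sigma(A)=\frac{a-CA}{2(A+\kappa)}.$$

Let $\bar A$ solve the first line of Equation 1 with $\bar S=\sigma(\bar A)$ and $\bar A(0)=0$. While $C\bar A<a$ we have $\bar S>0$, so the second line can be solved for b(t). This makes $\bar u=(\bar A,\bar S)$ a spatially uniform solution, analytic in time. Since $\bar A\bar S\le(a-C\bar A)/2$,

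$$\bar A'\ge n\Big[\bar A+\frac{(a-C\bar A)^2}{4(\bar A+\kappa)}\Big].$$

By Equation 2 and dominated convergence, we can fix κ, with a + Cκ > 0, so that every level R′ slightly above R is reached in time less than T(R) + ε.

A perturbation of S(0) in band j evolves, to first order, through the vector $\xi_j=(x_j,y_j)$ that solves

$$\xi_j'=\big(J-\mu_j\,\mathrm{diag}(D,1)\big)\xi_j,\qquad\xi_j(0)=(0,1),$$

where J is the reaction Jacobian along $\bar u$. We claim that the analytic function $W_j=\bar Ay_j-\bar Sx_j$ is not identically zero.

If it were, $\xi_j$ would be a nonvanishing multiple of $\bar u$, and $J\bar u-\bar u'-\mu_j\,\mathrm{diag}(D,1)\bar u$ would be parallel to $\bar u$. Now

$$J\bar u-\bar u'=n(C\bar A\bar S+2\bar A\bar S^2)\,(-1,1).$$

Taking the determinant with $\bar u$ and dividing by $\bar A\bar S$ would give

$$n\,\big(C+2\sigma(A)\big)\big(A+\sigma(A)\big)=\mu_j(1-D)$$

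on an interval of A. The left side is a rational function with a pole at −κ, so this is impossible.

Each $W_j$ thus has isolated zeros, and we can stop at a level R′ where every $W_j\neq0$. The set 𝒪 contains $\sqrt{\ln(R'/(P+\varepsilon'))}$ for small ε′ > 0.

Given F, start from $f=\sigma(0)+\delta\sum_{j\le m}R'F_j/W_j$, and run the command above. Then apply $L_c$ with c = σ(R′)/R′, which cancels the uniform part of S. The state is now (R′ + O(δ), δF + O(δ²)). Applying $K_{1/\delta}$ and $N_1$ gives $(R'e^{-F^2},F)+O(\delta)$. Take δ small. ∎

*Proof of Theorem 1.* We work backward from the last picture, using Lemma 7 with tolerance ε/2. That lemma gives a state $(0,f^k)$, with $f^k$ in some $V_m$, from a neighborhood of which one command shows $P_k$.

Suppose one command shows $P_{i+1},\dots,P_k$ from a neighborhood of $(0,f^{i+1})$, where $f^{i+1}\in V_m$ and m ≥ 1. Take R′ and 𝒪 for $P_i$. For large m′, the set $\mathcal O\cap V_{m'}$ is nonempty and open in $V_{m'}$. It therefore contains an F that is generic for bands 1 through m.

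A free gate takes $(R'e^{-F^2},F)$ to $(0,f^{i+1})$. To construct it, apply X and keep only the sources. Add the required combination of the $v_\alpha(F)$, set the mean with a multiple of $\langle F_p^2\rangle$ for a nonzero source $F_p$, and erase the sources. Lemma 7 now supplies $(0,f^i)$, from a neighborhood of which one command shows $P_i,\dots,P_k$ in the stated times.

Equation 1 commutes with symmetries, so the final command shows all the $P_i\circ g$ from a ball around $(0,f^1\circ g)$, with radius independent of g. Lemma 6 reaches one of these balls in arbitrarily short time, from a compact set of probability above 1 − ε.

The whole command satisfies |b| ≤ B for some B. On each interval of a fine partition, replace it by a command with values ±B and the same integral. The function λ(t) in Equation 3 changes by a uniformly small amount. By Gronwall's inequality so does the solution, uniformly on the compact set. ∎

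*Proof of Theorem 2.* Divide the movie into k intervals of length h, and take as pictures ρP(·,t) at their starting times. Repeat the preceding construction with picture tolerance at most ερ/4. After each picture, use $K_\lambda$ to make ‖S‖ ≤ ρ, and then *hold* with b = 0 for a time between h and h + θ/k, where 0 < θ < min(h, ε).

In the variables A/ρ and S/ρ, the reaction terms are bounded during a short hold, uniformly for ρ ≤ 1. So A/ρ differs from the heat evolution of its starting value by O(h). The frames of P form a compact set, and P is uniformly continuous. We can therefore fix h, independently of ρ, so that throughout each hold A/ρ is within ε/2 of every frame lying within 4h of its own.

The backward construction needs S to be generic at the end of each hold. Along the hold, the polynomial of Lemma 4 is continuous for t ≥ 0, analytic for t > 0, and nonzero at t = 0. It vanishes at only countably many durations, which we avoid. The neighborhoods are chosen small enough to keep the error below ε throughout the holds.

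Finally, T(ρ) → 0 as ρ → 0, so for small ρ each picture can be formed in time less than θ/k. These formation times are the gaps, and they total less than ε. The schedule drifts by less than 2θ < 2h, which the choice of h allows. The two-valued replacement is uniform in time, so it applies as before. ∎

## Appendix D: Limits of Control

*Proof of Theorem 3.* (1) For A > 0 and any S, completing the square gives

$$A+(a-CA)S-AS^2\le A+\frac{(a-CA)^2}{4A}.$$

By the comparison principle, max A stays at or below the solution of y′ = n[y + (a − Cy)²/(4y)] with y(0) = r. This solution reaches R at time T(R) − T(r). The equation for S was not used.

(2) Composition with g maps solutions to solutions under the same command.

(3) When C = 0, so does (A,S) ↦ (−A,−S). A successful field has max A > R/2 and min A > −R/2, so A and −A cannot both succeed. They have the same distribution.

(4) Completing the square in the same way gives

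$$(\partial_t-D\Delta)A^2+2D|\nabla A|^2\le c\,(1+A^2),$$

with c independent of the command. So A is bounded, and ∇A is bounded in space-time L². The sum Z = A + S satisfies

$$\partial_tZ=\Delta Z+(D-1)\Delta A+n\big[(1+H)A+(a+b)(Z-A)\big].$$

For |b| ≤ B, multiplying by Z and integrating bounds Z in $L^\infty_tL^2_x\cap L^2_tH^1_x$. Ladyzhenskaya's inequality in two dimensions, $\|Z\|_4^4\le c\,\|Z\|_2^2\,\|Z\|_{H^1}^2$, then bounds Z, and hence S, in space-time L⁴.

The reaction term for A is thus bounded in space-time L², and the energy estimate for the heat equation bounds A(t) in H¹ for τ ≤ t ≤ τ′. Bounded sets of H¹ are precompact in L², whereas ever finer stripes of fixed amplitude eventually stay a fixed distance from any compact set. ∎
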